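\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}

\title{The first Alexander $\Z[\Z]$--modules of non-ribbon\\
surface-links of a given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawauchi determined the first Alexander modules of ribbon surface-links of a
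given genus in the 4--sphere. We drop the ribbon condition. We give a genus
estimate for all surface-links, and show that it is also sufficient when $t$
acts diagonally on the finite part of the module, apart from one boundary case.
For surface-knots, this characterizes such modules in every positive genus. The
genus can be half of the ribbon genus, contrary to a recent assertion. We then
show that the characterization is false for general modules. For every prime
$p$, there is a finite $p$--primary module with a Farber--Levine pairing which
is not the module of any 2--knot. For $p=2$, we give such a module whose least
genus is any prescribed positive integer.
\end{abstract}

\section{The realization problem for the module of a surface-link}\label{sec1}

Let $F^r_g=F^r_{g_1,\dots,g_r}$ be the closed oriented surface whose $r$
components have genera $g_1,\dots,g_r$, with total genus $g=g_1+\dots+g_r$. A
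locally flat copy $L$ of this surface in $S^4$ is an $F^r_g$--{\it link}. We say
{\it knot} when $r=1$, and $S^2$--{\it knot} when also $g=0$. Let $E$ be the
exterior of $L$, let $\gamma\colon\pi_1(E)\to\Z$ take the value $1$ on the
oriented meridians, and let $\tilde E$ be the covering defined by $\ker\gamma$.
The {\it module} of $L$ is the finitely generated module $M(L)=H_1(\tilde E)$
over $\Lambda=\Z[t,t^{-1}]$. Our obstructions apply to all locally flat links,
and the links which we construct are smooth.

We use the notation of Kawauchi \cite{Ka08}. For a finitely generated
$\Lambda$--module $M$, the symbols $\beta(M)$, $e(M)$ and $DM$ denote the rank,
the least number of generators and the largest finite submodule, and
$E^qM=\mathrm{Ext}^q_\Lambda(M,\Lambda)$. A bar denotes conjugation by
$t\mapsto t^{-1}$. A finite module $D$ is {\it symmetric} if
$D\cong\overline{E^2D}$. If $M/(t-1)M\cong\Z^{r-1}$, then $M$ is
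{\it cokernel-free of corank} $r-1$, and we put $\tau(M)=r-1-\beta(M)$. The
module of an $F^r_g$--link always has this property \cite[Lemma 2.5]{Ka08}. The
main theorem of that paper \cite[Theorem 3.2]{Ka08} says that such a module $M$
belongs to a {\it ribbon} $F^r_g$--link exactly when
\begin{equation}\label{ribbon}
g\geqq \tau(M)+e(E^2M).
\end{equation}
Our subject is the same question without the ribbon condition.

\begin{Problem}\label{problem}
Given $r$ and $g$, decide which cokernel-free modules of corank $r-1$ are the
modules of $F^r_g$--links.
\end{Problem}

For an $S^2$--knot, Farber \cite{Fa} and Levine \cite{Le} showed that $DM$
carries a non-singular symmetric $t$--invariant pairing with values in $\Q/\Z$,
called a {\it Farber--Levine pairing}. The realization of $DM$ is the case left
out of Levine's characterization of knot modules \cite{Le}. For any $r$ and $g$,
Kawauchi \cite[Theorem 5.1]{Ka08} obtained the necessary condition
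\begin{equation}\label{old}
g\geqq\tau(M)+e(E^2(M/D))/2
\end{equation}
for some submodule $D\subset DM$ which is symmetric up to modules annihilated by
$t-1$. More recently, \cite[Theorem 1.1(1)]{Ka24} asserts that the denominator
$2$ can be removed for knots.

In Section \ref{sec2}, we count the relations needed to present a module
relative to a finite module, and define an integer $\delta(M)$. In Section
\ref{sec3}, we show that every $F^r_g$--link with module $M$ satisfies
\begin{equation}\label{new}
g\geqq\tau(M)+\delta(M)/2,
\end{equation}
and we generalize the construction behind \eqref{ribbon}. In Section \ref{sec4},
we study {\it diagonal} finite modules. Among the finite modules on which $t-1$
is invertible, these include the semisimple modules, those whose order is prime
to the order of $t$, and the direct sums of modules which are cyclic groups of
odd order. In Section \ref{sec5}, we prove our first main result, Theorem
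\ref{main}: {\it if $DM$ is diagonal, then \eqref{new} is necessary and
sufficient, for every partition of $g$, except possibly when $g=\tau(M)$ and
$\delta(M)=0$.} We leave this boundary case open. Examples show that
\eqref{old} is not sufficient, and that the assertion of \cite{Ka24} is
incorrect.

One would like \eqref{new} to be sufficient for all modules, at least for knots.
In genus zero, one would like every Farber--Levine pairing to be realized. In
Section \ref{sec6}, we disprove both statements by an obstruction which does not
come from duality (Theorems \ref{sphere} and \ref{wild}). For instance,
$(\Lambda/(2,(t^2+t+1)^3))^n$ has a Farber--Levine pairing, but the least genus
of a surface-knot with this module is exactly $n$.

\section{Some properties of relative presentations}\label{sec2}

All modules are finitely generated. The ring $\Lambda$ is regular of dimension
$2$, and its projective modules are free by Swan \cite{Sw}. A maximal ideal has
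the form $\m=(p,f)$, with $p$ a prime and $f$ irreducible modulo $p$. When $\m$
is understood, we write
\[R=\Lambda_\m,\quad k=\Lambda/\m,\quad
T_i(M)=\mathrm{Tor}^\Lambda_i(M,k),\quad b_i(M)=\dim_kT_i(M).\]
A minimal free resolution over $R$ gives $b_0(M)-b_1(M)+b_2(M)=\beta(M)$ and
$b_0(E^2M)=b_2(M)$. The Koszul complex of $(p,f)$ gives
$T_2(M)\cong\hom_\Lambda(k,M)$. Thus $b_2(M)=b_2(DM)$, the module $M/DM$ has
projective dimension at most $1$, and $E^2M=E^2DM$. A finite module is the
direct sum of its localizations.

\begin{Definition}
Let $C$ be a finite module and $M$ a module of rank $\beta$. We denote by
$d(C,M)$ the least integer $h$ for which there is an exact sequence
\[\Lambda^{n+h}\to C\oplus\Lambda^{n+\beta}\to M\to0\]
with some $n\geqq0$. We define $d_\m(C,M)$ in the same way from the
$R$--modules $C_\m$ and $M_\m$, and put
\[\delta(M)=\max\{\,d_\m(\overline{E^2M},M)\mid t-1\notin\m\,\}.\]
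\end{Definition}

These numbers are non-negative by a count of ranks. The next lemma reduces them
to finite calculations.

\begin{Lemma}\label{d}\
\begin{enumerate}
\item[(1)] $d_\m(C,M)=b_0(C)+b_2(M)-\max_\psi\rank T_1(\psi)$, where $\psi$
runs over $\hom_\Lambda(C,M)$.
\item[(2)] $d_\m(C,M)=d_\m(C,DM)$.
\item[(3)] $d(C,M)=\max_\m d_\m(C,M)$. In particular, $d(0,M)=e(E^2M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every $\psi\colon C_\m\to M_\m$ extends to an epimorphism
$C_\m\oplus R^{n+\beta}\to M_\m$ for some $n$. If $N$ is the kernel of any such
extension, then the sequence
\[T_1(C)\xrightarrow{T_1(\psi)}T_1(M)\to T_0(N)\to
T_0(C)\oplus k^{n+\beta}\to T_0(M)\to0\]
is exact. Hence
\begin{equation}\label{count}
b_0(N)=n+b_0(C)+b_2(M)-\rank T_1(\psi),
\end{equation}
and (1) follows from Nakayama's lemma. The image of $\psi$ lies in $DM$, and
$T_1(DM)\to T_1(M)$ is injective because $T_2(M/DM)=0$. This gives (2).

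For (3), put $h=\max_\m d_\m(C,M)$. Localization gives $d(C,M)\geqq h$. Choose
$\psi\colon C\to M$ attaining the maximum in (1) at every $\m$. Extend it to an
epimorphism $C\oplus\Lambda^{n+\beta}\to M$, whose kernel $N$ has rank $n$. Let
$S$ be a non-empty finite set of maximal ideals containing the support of
$C\oplus DM$. By \eqref{count}, we have $b_0(N)\leqq n+h$ at every $\m$, and
$N_\m$ is free for $\m\notin S$. It suffices to show that if there is an
epimorphism $\Lambda^q\to N$ with $q>n+h$, then $N$ has $q-1$ generators.

Let $W\subset\Lambda^q$ be the kernel and $W'$ the preimage of $DN$. Then $W'$
is projective, hence free. Choose a product $\mathfrak a$ of positive powers of
the ideals in $S$ with $\mathfrak aW'\subset W$. Since $q>b_0(N)$ at every $\m$,
the Chinese remainder theorem gives $v_0\in W$ with $v_0\notin\m\Lambda^q$ for
all $\m\in S$. Thus $v_0$ is a unimodular vector of $W'/\mathfrak aW'$. Over the
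finite ring $\Lambda/\mathfrak a$, such a vector is a unit multiple of the first
column of a product of elementary matrices, and these matrices lift to
$\Lambda$. So some member $v$ of a basis of $W'$ is congruent modulo
$\mathfrak aW'$ to $uv_0$, where $u$ is a unit modulo $\mathfrak a$. Then
$v\in W$, and $v\notin\m\Lambda^q$ for $\m\in S$. The latter also holds for
$\m\notin S$, where $W'_\m$ is a direct summand of $R^q$. Hence
$\Lambda^q/\Lambda v$ is projective, so it is free of rank $q-1$, and it maps
onto $N$.
\end{proof}

\section{Estimating the total genus from both sides}\label{sec3}

We need Poincar\'e duality for $\tilde E$ (cf Kawauchi \cite{Ka86} and Levine
\cite{Le}) at the level of chains.

\begin{Lemma}\label{complex}
Let $M$ be the module of an $F^r_g$--link, and let $t-1\notin\m$. Then
$C_*(\tilde E)\otimes_\Lambda R$ is chain homotopy equivalent to a complex
$P_3\xrightarrow{\partial_3}P_2\xrightarrow{\partial_2}P_1$ of free $R$--modules
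of finite ranks $c_3,c_2,c_1$, whose matrices have entries in $\m$, such that
\[\coker\partial_2\cong M_\m,\qquad \coker\partial_3^*\cong(\bar M)_\m,\qquad
c_2-c_1-c_3=2(g-\tau(M))-2\beta(M).\]
Here $*$ denotes the $R$--dual.
\end{Lemma}

\begin{proof}
The manifold $E$ has the homotopy type of a finite complex. Over the local ring
$R$, its chain complex is therefore equivalent to a minimal one $P_*$, with
$c_i=\dim_kH_i(E;k)$ for the twisted coefficients $k$. We have $c_0=0$ since
$t-1\notin\m$, and $c_i=0$ for $i\geqq4$ since $\partial E\neq\emptyset$. The
homology of $\partial\tilde E\cong F^r_g\times\mathbb R$ is annihilated by
$t-1$. Hence duality gives $H^3(P^*)\cong(\bar M)_\m$. Finally,
$c_2-c_1-c_3=\chi(E)=2g-2(r-1)$.
\end{proof}

\begin{Theorem}\label{lower}
If $M$ is the module of an $F^r_g$--link, then $g\geqq\tau(M)+\delta(M)/2$.
\end{Theorem}

\begin{proof}
Fix $\m$ with $t-1\notin\m$, and put $\beta=\beta(M)$ and
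$Z=\ker\partial_3^*$. Since $R$ has global dimension $2$, the sequence
\[0\to Z\to P_2^*\to P_3^*\to(\bar M)_\m\to0\]
is a free resolution, and $Z$ has rank $c_2-c_3+\beta$. Dualizing, we obtain an
exact sequence
\[P_2\xrightarrow{j}Z^*\xrightarrow{\pi}(\overline{E^2M})_\m\to0.\]
The image of $\partial_2^*$ lies in $Z$, so $\partial_2=\varphi j$ for some
$\varphi\colon Z^*\to P_1$. The cokernel of
$(\pi,\varphi)\colon Z^*\to(\overline{E^2M})_\m\oplus P_1$ is
$P_1/\varphi(\ker\pi)\cong M_\m$. Thus
\[d_\m(\overline{E^2M},M)\leqq(c_2-c_3+\beta)-(c_1-\beta)=2(g-\tau(M)).\qedhere\]
\end{proof}

For the opposite direction, we adapt the construction of
\cite[Theorem 3.2]{Ka08} by allowing one of the spheres to be knotted. If $K$ is
trivial, the next theorem is the sufficiency of \eqref{ribbon}.

\begin{Theorem}\label{upper}
Let $K$ be a smooth $S^2$--knot with finite module $C$, and let $M$ be
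cokernel-free of corank $r-1$. If $g=g_1+\dots+g_r\geqq\tau(M)+d(C,M)$, then $M$
is the module of a smooth $F^r_{g_1,\dots,g_r}$--link, obtained by surgery along
1--handles from a split union of $K$ and trivial 2--spheres.
\end{Theorem}

\begin{proof}
Adding zero relations if necessary, we present $M$ as the quotient of
$W=C\oplus\Lambda^q$ by relations $\rho_j$, whose number is
$q-\beta(M)+g-\tau(M)=u+g$, where $u=q-r+1$. We have $(t-1)C=C$ and
$M/(t-1)M\cong\Z^{r-1}$. After integral changes of the relations and of the
basis $e_1,\dots,e_q$ of $\Lambda^q$, we may therefore assume that
\[\rho_j=e_j+(t-1)w_j\quad(j\leqq u),\qquad \rho_j=(t-1)w_j\quad(j>u)\]
with $w_j\in W$.

Let $L_0$ be the split union of $O_0=K$ and trivial spheres $O_1,\dots,O_q$,
with meridians $x_0,\dots,x_q$. Its group is the free product of the group of
$K$ and the free group on the elements $x_ix_0^{-1}$ $(i\geqq1)$. Hence
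$M(L_0)=W$, where $e_i$ is the class of $x_ix_0^{-1}$ and $t$ is conjugation by
$x_0$. Put $e_0=0$. Let $y\in\ker\gamma$ represent $w\in W$. By van Kampen's
theorem, surgery along an orientation-compatible 1--handle from $O_i$ to
$O_{i'}$ whose core represents $y$ adds the single relator
$x_iyx_{i'}^{-1}y^{-1}$ (see Boyle \cite{Bo}). So it divides the module by the
submodule generated by
\begin{equation}\label{handle}
e_i-e_{i'}+(t-1)w.
\end{equation}
For $j\leqq u$, we realize $\rho_j$ by a handle from $O_j$ to $O_0$. This leaves
$r$ spheres. Each of the other $g$ relations is realized by a handle with both
feet on one sphere, which we may choose freely. We put $g_i$ of these handles on
the $i$th sphere. The handles are disjoint by general position.
\end{proof}

\section{Diagonal modules and twist-spun knots}\label{sec4}

Theorem \ref{lower} allows $2(g-\tau(M))$ relations to pass from
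$\overline{E^2M}$ to $M$, while Theorem \ref{upper} allows $g-\tau(M)$ relations
to pass from $C$ to $M$. We therefore look for a symmetric module $C$ halfway
between $\overline{E^2M}$ and $DM$, and then for an $S^2$--knot which nearly
realizes it.

\begin{Definition}
An ideal $I=(p^l,f)$ with $l\geqq1$ is {\it basic} if $(p,f)$ is a maximal ideal
not containing $t-1$ and, in the case $p=2$, the order of $t$ in $\Lambda/I$ is
odd. A finite module is {\it diagonal} if it is a direct sum of modules
$\Lambda/I$ with $I$ basic.
\end{Definition}

For $\m=(p,f)$, the ring $R/fR$ is a discrete valuation ring with uniformizer
$p$, and $\Lambda/I$ is its quotient by $p^l$. If $p\nmid n$ and $t^n-1\in\m$,
then $R/(t^n-1)$ is also a discrete valuation ring with uniformizer $p$. Hence a
finite module on which $t-1$ is invertible is diagonal if $t$ has order prime to
$p$ on the $p$--primary part for every $p$. The Koszul complex gives
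$E^2(\Lambda/I)\cong\Lambda/I$. So a diagonal module $D$ is symmetric exactly
when $D\cong\bar D$, and by Lemma \ref{d}(2),
\begin{equation}\label{deltadiag}
\delta(M)=\max_\m d_\m(\overline{DM},DM)\qquad\text{if $DM$ is diagonal.}
\end{equation}

Fix $\m$. The proper ideals containing a basic ideal $(p^l,f)\subset\m$ are the
basic ideals $(p^c,f)$ with $1\leqq c\leqq l$. Thus the basic ideals in $\m$ are
the vertices of a tree $\mathcal T_\m$ with root $\m$, in which the parent of
$(p^l,f)$ is $(p^{l-1},f)$. We picture the root at the top. By the
Krull--Schmidt theorem, we may identify a diagonal module supported at $\m$ with
a formal sum of vertices with non-negative coefficients.

A {\it chain} is an alternating sum $\pm(I_1-I_2+\dots\pm I_s)$ of $s\geqq1$
distinct vertices which lie in this order on a geodesic of $\mathcal T_\m$. They
need not be adjacent. A {\it splitting} of a formal sum is an expression of it
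as a sum of chains in which no vertex occurs with both signs.

\begin{Lemma}\label{tree}
Let $A$ and $B$ be diagonal modules supported at $\m$.
\begin{enumerate}
\item[(1)] If the positive parts of chains $X_1,\dots,X_h$ add up to at most
$A$, then $d_\m(A-\sum X_i,A)\leqq h$.
\item[(2)] $d_\m(B,A)$ is the least number of chains in a splitting of $A-B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a vertex $I=(p^l,f)$ we have $b_0(\Lambda/I)=b_2(\Lambda/I)=1$, and
$T_1(\Lambda/I)=I/\m I$ is a plane with basis $p^l,f$. For another vertex
$I'=(p^{l'},f')$, let $\lambda(I,I')$ be the line in this plane spanned by $f'$
if $I'\subset I$, and by $p^l$ otherwise. In the first case, the preimage of the
line in $I$ is $(p^{l+1},f')$, the child of $I$ in the direction of $I'$. Hence
$\lambda(I,I')=\lambda(I,I'')$ if and only if $I'$ and $I''$ lie in the same
direction from $I$.

Write $I+I'=(p^c,f)$. The module $\hom_\Lambda(\Lambda/I',\Lambda/I)$ is
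generated by multiplication by $p^{l-c}$. We claim that the induced map
$I'/\m I'\to I/\m I$ has kernel $\lambda(I',I)$ and image $\lambda(I,I')$. If
$I'\subset I$, it sends $f'\mapsto f'$ and $p^{l'}\mapsto0$. If $I\subset I'$,
we may take $f'=f$, and it sends $f\mapsto0$ and $p^{l'}\mapsto p^l$. Otherwise
$c<l,l'$, and $f'=uf+vp^c$ in $R$ with $v$ a unit. Then it sends
$f'\mapsto vp^l$ and $p^{l'}\mapsto0$. This proves the claim.

Suppose for the moment that $A$ and $B$ have no common vertex, and fix their
decompositions. Call a pair consisting of a summand of $A$ and a summand of $B$
an {\it edge}. For an edge $e$, the above generator defines
$\psi_e\colon B\to A$. By the claim, $T_1(\psi_e)=v_e\varphi_e$ for a column
vector $v_e$ and a row vector $\varphi_e$. Call a set of edges {\it independent}
if its vectors $v_e$ are linearly independent and so are its vectors
$\varphi_e$. This means that each summand meets at most two of the edges, and
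that two edges at a summand lead in different directions in $\mathcal T_\m$. A
walk in a tree without backtracking is a geodesic. Hence a set of edges is
independent exactly when every component of the graph which it forms on the
summands is a path running through the terms of a chain in order.

In particular, if $A-B$ is a single chain with $s$ terms, then the sum $\psi$ of
the $\psi_e$ over its $s-1$ consecutive pairs has $\rank T_1(\psi)=s-1$. So
$d_\m(B,A)\leqq1$ by Lemma \ref{d}(1). Since $d_\m$ is subadditive under direct
sums and vanishes on a pair of equal modules, we obtain (1), and one inequality
in (2).

For the other inequality, write $A=A_0\oplus A'$ and $B=A_0\oplus B'$, where
$A'$ and $B'$ have no common vertex. Let $a_0,a',b'$ be the numbers of summands
of $A_0,A',B'$. Choose $\psi\colon B\to A$ with
$d_\m(B,A)=2a_0+a'+b'-\rank T_1(\psi)$, and write
\[T_1(\psi)=\begin{pmatrix}P&Q\\Q'&P'\end{pmatrix},\]
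where $P$ is an endomorphism of $T_1(A_0)$. Replacing $P$ by $P+x$ for an
indeterminate $x$ does not lower the rank. So the rank $\rho$ of
$\Sigma=P'-Q'(P+x)^{-1}Q$ over $k(x)$ is at least $\rank T_1(\psi)-2a_0$. The
inverse $(P+x)^{-1}$ is a polynomial in $P$ over $k(x)$, and the matrices $P'$
and $Q'P^iQ$ are induced by homomorphisms $B'\to A'$. Thus $\Sigma$ is a
$k(x)$--linear combination of the matrices $v_e\varphi_e$ of the pair $A',B'$.
The Cauchy--Binet formula, applied to a non-zero minor of size $\rho$, gives an
independent set of $\rho$ edges (this is the usual argument for spaces spanned
by rank one matrices; cf Lov\'asz \cite{Lo}). Its components split $A'-B'$ into
$a'+b'-\rho\leqq d_\m(B,A)$ chains.
\end{proof}

\begin{Lemma}\label{mid}
Let $D$ be a diagonal module and $h$ an integer with $d_\m(\bar D,D)\leqq2h$ for
all $\m$. Then there is a symmetric diagonal module $C$ with
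$d_\m(C,D)\leqq h$ for all $\m$.
\end{Lemma}

\begin{proof}
We treat each pair $\{\m,\bar\m\}$ meeting the support of $D$ separately. Put
$A=D_\m$ and $B=(\bar D)_\m$. By Lemma \ref{tree}(2), there is a splitting
$A-B=X_1+\dots+X_s$ with $s\leqq2h$.

If $\m\neq\bar\m$, put
\[C_\m=A-\sum_{i\leqq h}X_i=B-\sum_{i>h}(-X_i),\qquad
C_{\bar\m}=\overline{C_\m}.\]
Lemma \ref{tree}(1) gives $d_\m(C_\m,A)\leqq h$ and $d_\m(C_\m,B)\leqq h$. The
conjugate of the second inequality is $d_{\bar\m}(C,D)\leqq h$.

Let $\m=\bar\m$, so that $B=\bar A$. Conjugation acts on $\mathcal T_\m$, and
the fixed vertices form a subtree containing the root. Call the components left
after deleting this subtree {\it branches}. Each branch has a unique top vertex,
so no branch is its own conjugate. No fixed vertex occurs in $A-\bar A$. Call a
chain {\it vertical} if its vertices lie in one branch and are totally ordered
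by inclusion. A geodesic first rises and then falls, so each $X_i$ can be cut
into at most two vertical chains. This splits $A-\bar A$ into at most $4h$
vertical chains. From each pair of conjugate branches, select one which carries
no more of these chains than the other. The selected branches carry vertical
chains $Y_1,\dots,Y_u$ with $u\leqq2h$, and
\begin{equation}\label{vertical}
A-\bar A=\sum_{i=1}^u(Y_i-\bar Y_i)
\end{equation}
without cancellation.

Group the $Y_i$ in pairs, with at most one left over. For a pair $Y,Y'$, the
chains $Y$ and $\bar Y'$ lie in different branches. Hence one geodesic rises
through the vertices of $Y$, passes a fixed vertex $I_0$, and falls through the
vertices of $\bar Y'$. If the top vertices of $Y$ and $Y'$ have the same sign,
put $Z=Y-\bar Y'$. Otherwise, name the pair so that the top vertex of $Y$ is
positive, and put $Z=Y-I_0-\bar Y'$. In both cases $Z$ is a chain, and
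\[Z-\bar Z=(Y-\bar Y)+(Y'-\bar Y').\]
For a chain $Y$ left over, put $Z=Y$. We obtain at most $h$ chains $Z_j$. Their
positive parts add up to at most $A$, by \eqref{vertical} and because each $I_0$
was inserted with a minus sign. So $C_\m=A-\sum Z_j$ is a diagonal module with
$d_\m(C_\m,A)\leqq h$. By \eqref{vertical}, it equals its conjugate.
\end{proof}

We now use two classical results. First, a Hermitian matrix $H(t)$ over
$\Lambda$ for which $H(1)$ is diagonal with entries $\pm1$ presents the module
of a knot in $S^3$ (Levine \cite{Le}, Rolfsen \cite{Ro}). It is enough that
$\det H(1)=\pm1$, since $H(1)\oplus(1)\oplus(-1)$ is then odd, indefinite and
unimodular, hence diagonalizable over $\Z$. Second, Zeeman's $n$--twist-spin
\cite{Ze} of a classical knot with module $A$ is a smooth $S^2$--knot in $S^4$.
Its group is obtained by making the $n$th power of a meridian central, so its
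module is $A/(t^n-1)A$.

\begin{Lemma}\label{spin}
Let $C$ be a symmetric diagonal module, and $S$ a finite set of maximal ideals
containing its support. Then there is a smooth $S^2$--knot with module
$C\oplus J$, where $J$ is a finite cyclic $\Lambda$--module whose support is
disjoint from $S$.
\end{Lemma}

\begin{proof}
The module $C$ is a sum of pieces of two kinds: $\Lambda/I$ with $I=\bar I$, and
$\Lambda/I\oplus\Lambda/\bar I$. It suffices to treat one piece. Indeed, we can
then treat the pieces in turn, each time adding the support of the new $J$ to
$S$, and take the connected sum. A sum of finite cyclic modules with disjoint
supports is cyclic.

Let $I=(p^l,f)$ and $\m=(p,f)$, and let $n$ be the order of $t$ in $\Lambda/I$.
We claim that $t^n-1\notin\m I$. If $p\nmid n$, this holds because
$\m I\subset(p,f^2)$ and $t^n-1$ is square-free modulo $p$. If $p\mid n$, then
$p$ is odd. In $R/fR$, the element $t^{n/p}-1$ has a valuation $c$ with
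$1\leqq c<l$. By the binomial theorem, $t^n-1$ has valuation $c+1\leqq l$,
whereas the elements of $\m I$ have valuation at least $l+1$. This proves the
claim.

Choose $a_0\in I$ such that $a_0,t^n-1$ is a basis of $I/\m I$. For a piece of
the first kind, we can arrange that $a_0=\bar a_0$, as follows. If
$t-t^{-1}\notin\m$, then one of $a_0+\bar a_0$ and $ta_0+t^{-1}\bar a_0$ will
serve, because $(t-t^{-1})a_0$ is a linear combination of them. If
$t-t^{-1}\in\m$, then $\m=(p,t+1)$ with $p$ odd and $\Lambda/I=\Z/p^l$.
Conjugation is trivial on this ring, so $t=-1$ in it. Then $n=2$, and we take
$a_0=p^l$.

Enlarge $S$ so that it is invariant under conjugation and contains all maximal
ideals containing $(p,t^n-1)$. We also arrange that each cyclotomic factor of
$t^n-1$ lies in some member of $S\setminus\{\m\}$. Choose
$\epsilon\equiv1\pmod{\m I}$ lying in $(t-1)$ and in every member of
$S\setminus\{\m\}$. According to the kind of the piece, put
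\[a=1+\epsilon\bar\epsilon(a_0-1),\quad H=(a),\qquad\text{or}\qquad
a=1+\epsilon(a_0-1),\quad H=\begin{pmatrix}p^l&a\\ \bar a&0\end{pmatrix}.\]
Then $H$ is Hermitian with $\det H(1)=\pm1$. So the cokernel $Q$ of $H$ over
$\Lambda/(t^n-1)$ is the module of a smooth $S^2$--knot. No cyclotomic factor of
$t^n-1$ divides $a$ or $\bar a$, so $Q$ is finite.

For every $\n\in S$ we have $(a,t^n-1)_\n=I_\n$. This follows from Nakayama's
lemma for $\n=\m$, and both sides are the unit ideal otherwise. In particular,
the entry $p^l$ of the second matrix can be removed over $\Lambda_\n/(t^n-1)$ by
a column operation. Hence, for both kinds, $Q_\n$ is the localization of the
given piece. For $\n\notin S$, one of $p$ and $t^n-1$ is a unit in $\Lambda_\n$,
so $Q_\n$ is cyclic. We take $J=\bigoplus_{\n\notin S}Q_\n$.
\end{proof}

\section{Characterizing the modules with diagonal finite part}\label{sec5}

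One 1--handle can kill several summands with disjoint supports, a phenomenon
used by Miyazaki \cite{Mi} for unknotting numbers. Here it removes the summand
$J$ of Lemma \ref{spin} at no cost in genus, and gives our characterization.

\begin{Theorem}\label{main}
Let $M$ be a cokernel-free $\Lambda$--module of corank $r-1$ such that $DM$ is
diagonal. Assume that $g\neq\tau(M)$ or $\delta(M)\neq0$. Then $M$ is the module
of an $F^r_g$--link if and only if
\[g\geqq\tau(M)+\delta(M)/2.\]
When this holds, the link can be chosen smooth, and with any prescribed genera
$g_1,\dots,g_r$ whose sum is $g$.
\end{Theorem}

\begin{proof}
Necessity is Theorem \ref{lower}. Conversely, put $h=g-\tau(M)$ and suppose that
$\delta(M)\leqq2h$. Our assumption gives $h\geqq1$. By \eqref{deltadiag} and
Lemma \ref{mid}, there is a symmetric diagonal module $C$ with
$d_\m(C,DM)\leqq h$ for all $\m$. Let $S$ be the support of $C\oplus DM$, and
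take an $S^2$--knot with module $C\oplus J$ as in Lemma \ref{spin}. By Lemma
\ref{d}(1) and (2),
\[d_\m(C\oplus J,M)=\begin{cases}
d_\m(C,DM)\leqq h&(\m\in S),\\
b_0(J)\leqq1\leqq h&(\m\notin S).\end{cases}\]
Hence $d(C\oplus J,M)\leqq h$ by Lemma \ref{d}(3), and Theorem \ref{upper}
provides the link.
\end{proof}

Thus, for diagonal $DM$, the least total genus is
$\tau(M)+\lceil\delta(M)/2\rceil$ whenever $DM$ is not symmetric. If $DM$ is
symmetric, then $\delta(M)=0$ and the least total genus is $\tau(M)$ or
$\tau(M)+1$. We do not decide between these two values in general.

For knots, $\tau(M)=0$, and $M$ is cokernel-free of corank $0$ exactly when
$t-1$ acts invertibly. A semisimple module involves only the roots of the trees
$\mathcal T_\m$. So Lemma \ref{tree}(2) gives the following special case.

\begin{Corollary}\label{semisimple}
Let $g\geqq1$, and let $M$ be a $\Lambda$--module with
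$DM\cong\bigoplus_\m(\Lambda/\m)^{n(\m)}$. Then $M$ is the module of a
surface-knot of genus $g$ if and only if $t-1$ is invertible on $M$ and
$|n(\m)-n(\bar\m)|\leqq2g$ for all $\m$.
\end{Corollary}

Two examples compare Theorem \ref{main} with the earlier estimates.

\begin{Example}\label{half}
Let $M_n=\Lambda^{r-1}\oplus(\Lambda/(p,2t-1))^n$ for a prime $p\geqq5$ and
$n\geqq1$. The proof of \cite[Corollary 5.2]{Ka08} places its least total genus
between $n/2$ and the ribbon value $n$. We have $\tau(M_n)=0$ and
$\delta(M_n)=n$, so the least total genus is $\lceil n/2\rceil$.

For $r=1$, the value $n$ is asserted in \cite[Corollary 1.2]{Ka24}, as a
consequence of \cite[Theorem 1.1(1)]{Ka24}. We give a direct counterexample,
independent of Section \ref{sec4}. The stevedore knot has module
$\Lambda/((2t-1)(t-2))$, so its 3--twist-spin has module
$\Lambda/(7,2t-1)\oplus\Lambda/(7,t-2)$. Its connected sum with a ribbon
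$S^2$--knot with module $\Lambda/(2t-1)$ has module
\[\Lambda/(7,2t-1)\oplus\Lambda/(7,t-2)\oplus\Lambda/(2t-1).\]
Since $t-1$ is invertible here, \eqref{handle} shows that one 1--handle kills
exactly the submodule generated by $x=(0,1,7)$. We have $(2t-1)x=(0,3,0)$, so
this submodule is generated by $(0,1,0)$ and $(0,0,7)$. The result is a knotted
torus with module $(\Lambda/(7,2t-1))^2$. This module has no non-zero symmetric
submodule, so the denominator $2$ in \eqref{old} cannot be removed.
\end{Example}

\begin{Example}
Let $M=(\Lambda/(25,t-2))^n\oplus(\Lambda/(5,2t-1))^{2n}$ with $n\geqq1$. By
\eqref{ribbon}, a ribbon knot with this module needs genus $2n$. There is a
symmetric submodule $D\cong(\Lambda/(5,t-2)\oplus\Lambda/(5,2t-1))^n$ with
$e(E^2(M/D))=n$, so \eqref{old} holds as soon as $g\geqq n/2$. At $\m=(5,t-2)$,
the formal sum to be split is $nI-2n\m$ with $I=(25,t-2)$, which needs exactly
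$2n$ chains. The count at $\bar\m$ is the same. Hence $\delta(M)=2n$, and the
least genus is $n$.
\end{Example}

\section{Symmetric modules which are not the modules of $S^2$--knots}\label{sec6}

We show that Theorem \ref{main} needs a hypothesis on $DM$. Let $p$ be a prime,
$k=\F_{p^2}$, and $\alpha\in k$ an element of order $p+1$. Choose
$f=t^2-ct+1\in\Lambda$ whose roots in $k$ are $\alpha$ and
$\alpha^p=\alpha^{-1}$. For $\m=(p,f)$ we identify $\Lambda/\m$ with $k$ by
$t\mapsto\alpha$. Fix an integer $m>1$ which is {\it not a power of} $p$, and
put
\[U=\Lambda/(p,f^m).\]
The smallest cases are $\Lambda/(2,(t^2+t+1)^3)$ and $\Lambda/(3,(t^2+1)^2)$.

\begin{Lemma}\label{pairing}
The module $U$ is cokernel-free of corank $0$ and has a Farber--Levine pairing.
\end{Lemma}

\begin{proof}
Since $\alpha\neq1$, the element $1-t$ is a unit of the ring $U$. Conjugation
acts on $U$. The element $\sigma=(t^{-1}f)^{m-1}$ generates the unique minimal
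ideal, and $w=(1-t)^{-1}\sigma$ satisfies $w+\bar w=\sigma$. Choose an additive
map $\mu\colon U\to\F_p\subset\Q/\Z$ with $\mu(\sigma)\neq0$. The pairing
$(x,y)\mapsto\mu(x\bar y+\bar xy)$ is symmetric and $t$--invariant. Its radical
is an ideal not containing $w$, so it is zero.
\end{proof}

The obstruction lies in the tensor powers of a Jordan block. For $i\geqq1$, let
\[N_i=k[s_1,\dots,s_i]/(s_1^m,\dots,s_i^m),\]
with $t$ acting as multiplication by $\alpha^i(1+s_1)\cdots(1+s_i)$. Thus $N_i$
is the $i$th tensor power of $N_1$ over $k$. Let
$\varepsilon\colon N_i\to k$ be evaluation at $s_1=\dots=s_i=0$. There is a
$\Lambda$--homomorphism $\iota\colon U\to N_1$ with $\iota(1)=1$, and
$\varepsilon\iota$ is reduction modulo $\m$.

\begin{Lemma}\label{jordan}
If $w\in N_p$ and $f^mw=0$, then $\varepsilon(w)=0$.
\end{Lemma}

\begin{proof}
Since $\alpha^p$ is a simple root of $f$, the element $f^m$ acts on $N_p$ as
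multiplication by $u(s_1+\dots+s_p)^m$ plus terms of higher degree, where
$u\in k$ is non-zero. As $m$ is not a power of $p$, we have
$\binom mj\neq0$ in $k$ for some $0<j<m$. So the coefficient of
$s_1^js_2^{m-j}$ is non-zero, and this multiplier is non-zero in the ring $N_p$.
It therefore annihilates no unit.
\end{proof}

The next proof lifts a homomorphism through a tower of central extensions, in
the manner of Stallings \cite{St}, while keeping track of the action of $t$.

\begin{Theorem}\label{sphere}
Let $G$ be a group with an automorphism $t$ such that $H_1(G)\cong U$ as a
$\Lambda$--module. Then $H_2(G)\neq0$. Consequently, $U$ is not the module of
any $S^2$--knot.
\end{Theorem}

\begin{proof}
Suppose that $H_2(G)=0$. Let $\Gamma_i$ be the multiplicative group
$1+N_1+\dots+N_i$ in the tensor algebra of $N_1$ over $k$, truncated above
degree $i$. Then $t$ acts on $\Gamma_i$ by an automorphism, and we have
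$t$--equivariant central extensions
\[0\to N_i\to\Gamma_i\to\Gamma_{i-1}\to1\qquad(i\geqq2).\]
The map $\iota$ gives an equivariant homomorphism $G\to\Gamma_1\cong N_1$.

Assume that it has been lifted equivariantly to $\Gamma_{i-1}$, where
$2\leqq i\leqq p$. Let $\hat G$ be the induced central extension of $G$ by
$N_i$. Since $H_2(G)=0$, the five-term exact sequence gives a $\Lambda$--exact
sequence
\begin{equation}\label{five}
0\to N_i\to H_1(\hat G)\to U\to0.
\end{equation}
If $i<p$, then $\alpha^i$ is not a root of $f$. So $N_i$ and $U$ have disjoint
supports, and \eqref{five} splits over $\Lambda$. We get an equivariant
retraction $\hat G\to N_i$. Its kernel is a $t$--invariant subgroup mapping
isomorphically to $G$, and this gives an equivariant lift to $\Gamma_i$. By
induction, we obtain \eqref{five} for $i=p$.

Let $x\in H_1(\hat G)$ lift $1\in U$. Both $px$ and $f^mx$ lie in $N_p$, and
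$pN_p=0$. Hence $f^m(px)=0$, and $\varepsilon(px)=0$ by Lemma \ref{jordan}. On
the other hand, sending $w\in N_i$ to $\varepsilon(w)\xi^i$ defines a
homomorphism from $\Gamma_p$ to the group of units of $k[\xi]/(\xi^{p+1})$. This
group is abelian, so we get a homomorphism on $H_1(\hat G)$. It sends $x$ to an
element $1+\xi+\cdots$, whose $p$th power is $1+\xi^p$. Thus
$\varepsilon(px)=1$, a contradiction.

For an $S^2$--knot with module $M$, duality gives
$H_2(\tilde E)\cong\overline{E^1M}$ (Levine \cite{Le}). This is zero if $M$ is
finite, and then $H_2(\pi_1(\tilde E))=0$ by Hopf's theorem. Applying the first
assertion to $G=\pi_1(\tilde E)$, with $t$ the conjugation by a meridian, we see
that $M\not\cong U$.
\end{proof}

For $p=2$ the obstruction is a cup square, and it determines the genus exactly.

\begin{Theorem}\label{wild}
Let $p=2$ and $M=\Lambda^{r-1}\oplus U^n$, where $r,n\geqq1$. Then $DM$ has a
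Farber--Levine pairing and $\tau(M)=\delta(M)=0$, but $M$ is the module of an
$F^r_g$--link if and only if $g\geqq n$.
\end{Theorem}

\begin{proof}
Lemma \ref{pairing} gives the pairing and shows that $\tau(M)=0$ and
$\overline{E^2M}\cong DM$. Hence $\delta(M)=0$ by Lemma \ref{d}(2). Since
$e(E^2M)=n$, a ribbon link exists for $g\geqq n$ by \eqref{ribbon}. Conversely,
let $M$ be the module of an $F^r_g$--link, and let
$b\colon H_2(\tilde E;\F_2)\to M$ be the Bockstein homomorphism of
$0\to\Z\to\Z\to\F_2\to0$. Its image lies in $U^n$. We first show that
\begin{equation}\label{bock}
b(z)\in\m U^n\qquad\text{for every $z\in H_2(\tilde E;\F_2)_\m$ with
$f^mz=0$.}
\end{equation}

Let $a\colon M\to N_1$ be the projection to one copy of $U$ followed by $\iota$,
regarded as a class in $H^1(\tilde E;N_1)$. Evaluation of
$a\cup a\in H^2(\tilde E;N_2)$ is a map
$\theta\colon H_2(\tilde E;\F_2)\to N_2$, which is $\Lambda$--linear by
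naturality. Write $\varepsilon a=\sum u_ja_j$ with $u_j\in k$ and
$a_j\in H^1(\tilde E;\F_2)$. Then
$(\varepsilon a)^2=\sum u_j^2a_j^2=\sum u_j^2\,Sq^1a_j$, so that
\[\varepsilon\theta(z)=\sum u_j^2\,a_j(b(z))=\bigl(\varepsilon a(b(z))\bigr)^2.\]
If $f^mz=0$, the left side vanishes by Lemma \ref{jordan}. As the copy of $U$
was arbitrary, this gives $b(z)\in\m U^n$ for every such
$z\in H_2(\tilde E;\F_2)$. An element as in \eqref{bock} is a unit of $R$ times
the image of such a $z$, so \eqref{bock} follows.

Now take the complex of Lemma \ref{complex} at $\m$, and put $I=(2,f^m)R$. The
complex is minimal and $\bar M\cong M$. Hence $c_1=c_3=n+r-1$ and $c_2=2n+2g$.
Choose bases of $P_1$ and $P_3^*$ lifting the standard generators of $M_\m$.
Then the images of $\partial_2$ and $\partial_3^*$ are both
$I^{\oplus n}\oplus0$. Delete the $r-1$ zero rows of $\partial_2$ and the $r-1$
zero columns of $\partial_3$, and write
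\[\partial_3=2X+f^mY\]
with matrices $X,Y$ of size $c_2\times n$. The rows of $\partial_3$ generate
$I^{\oplus n}$, and $2,f^m$ is a basis of $I/\m I$. So the $2n$ columns of $X$
and $Y$ are linearly independent in $P_2/\m P_2$.

Since $\partial_2\partial_3=0$ and $2,f^m$ are coprime in the factorial ring
$R$, there is a matrix $W$ with
\[\partial_2Y=2W,\qquad\partial_2X=-f^mW.\]
A column of $Y$ is thus a cycle modulo $2$. Its homology class is annihilated by
$f^m$, and its Bockstein is the class in $U^n$ of the corresponding column of
$W$. By \eqref{bock}, the entries of $W$ lie in $\m$. Therefore the columns of
$X$ and $Y$ lie in the kernel of the epimorphism
\[P_2/\m P_2\to(I/\m I)^{\oplus n}\cong k^{2n}\]
induced by $\partial_2$. It follows that $2n+2g=c_2\geqq4n$, that is,
$g\geqq n$.
\end{proof}

Taking $n=g+1$, and $D=DM$ in \eqref{old}, we obtain the following.

\begin{Corollary}
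For every $r\geqq1$ and $g\geqq0$, there is a cokernel-free module $M$ of corank
$r-1$ which satisfies \eqref{old} and \eqref{new} and has a Farber--Levine
pairing on $DM$, but which is not the module of any $F^r_g$--link.
\end{Corollary}

\begin{thebibliography}{99}

\bibitem{Bo} J Boyle, {\it Classifying 1--handles attached to knotted surfaces},
Trans. Amer. Math. Soc. 306 (1988) 475--487.

\bibitem{Fa} M\,\v S Farber, {\it Duality in an infinite cyclic covering and
even-dimensional knots}, Math. USSR-Izv. 11 (1977) 749--781.

\bibitem{Ka86} A Kawauchi, {\it Three dualities on the integral homology of
infinite cyclic coverings of manifolds}, Osaka J. Math. 23 (1986) 633--651.

\bibitem{Ka08} A Kawauchi, {\it The first Alexander $\Z[\Z]$--modules of
surface-links and of virtual links}, Geom. Topol. Monogr. 14 (2008) 353--371;
arXiv:0904.1853.

\bibitem{Ka24} A Kawauchi, {\it Classifying the surface-knot modules},
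arXiv:2408.04285 (2024).

\bibitem{Le} J Levine, {\it Knot modules I}, Trans. Amer. Math. Soc. 229 (1977)
1--50.

\bibitem{Lo} L Lov\'asz, {\it Singular spaces of matrices and their application
in combinatorics}, Bol. Soc. Brasil. Mat. 20 (1989) 87--99.

\bibitem{Mi} K Miyazaki, {\it On the relationship among unknotting number,
knotting genus and Alexander invariant for 2--knots}, Kobe J. Math. 3 (1986)
77--85.

\bibitem{Ro} D Rolfsen, {\it A surgical view of Alexander's polynomial}, from:
``Geometric topology (Park City, 1974)'', Lecture Notes in Math. 438, Springer
(1975) 415--423.

\bibitem{St} J Stallings, {\it Homology and central series of groups},
J. Algebra 2 (1965) 170--181.

\bibitem{Sw} R\,G Swan, {\it Projective modules over Laurent polynomial rings},
Trans. Amer. Math. Soc. 237 (1978) 111--120.

\bibitem{Ze} E\,C Zeeman, {\it Twisting spun knots}, Trans. Amer. Math. Soc. 115
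(1965) 471--495.

\end{thebibliography}
\end{document}
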